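\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\cZ{\mathcal Z}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lcm}{lcm}

\title{Generalised core partitions for several moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fayers proved that passing from a partition to its $t$-core cannot increase its $s$-weight, and that the weight is preserved exactly when the partition is determined by its size, its $s$-core and its $t$-core. He asked what happens for three or more moduli. We sharpen his inequality, with the best possible constant, and extend it to an arbitrary finite set $S$ of moduli, describing the cases of equality as orbits of simultaneous cores. We show that these are the partitions determined by their size and cores if and only if $S$ has two elements or is a multiple of $\{2,3,u\}$ with $u$ prime to $6$. For three moduli in general, recognising the determined partitions is coNP-complete. We also count the orbits for three coprime moduli, by expressing the number of $(a,b,c)$-cores as a coefficient of a circulant determinant.
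\end{abstract}

\section{Introduction}

Write $\cor_s\la$ and $\wt_s\la$ for the $s$-core and $s$-weight of a partition $\la$. For coprime $s$ and $t$, Olsson \cite{ol} proved that the operation $\cor_t$ preserves the set of $s$-cores. The main theorem of Fayers's paper \cite{f2} is the stronger statement that
\begin{equation}\label{fayers}
\delta_{s,t}(\la):=\wt_s\la-\wt_s(\cor_t\la)\geqslant0
\end{equation}
for every $\la$. Fayers calls $\la$ an $[s{:}t]$-core when equality holds. He shows that this condition is symmetric in $s$ and $t$, and that the $[s{:}t]$-cores form finitely many orbits for a product of two affine symmetric groups, each orbit containing one $(s,t)$-core. He also shows that they are precisely the partitions determined by their size, $s$-core and $t$-core.

Two other papers bear directly on (\ref{fayers}). Bessenrodt, Gramain and Olsson \cite{bgo} show that the multiset of hook lengths of $\cor_t\la$ is contained in that of $\la$, which implies (\ref{fayers}) for all $s$ and $t$. Fayers \cite{f3} finds the smallest partitions with a given $s$-core and $t$-core. Neither treats three moduli. That case is left open in \cite[\S7]{f2}, where Fayers asks for a suitable generalisation of the definition by equality in (\ref{fayers}), and proposes studying the partitions determined by their size and three cores. In this paper we strengthen (\ref{fayers}) and address both parts of this problem, for any number of moduli.

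First we show that for coprime $s,t\geqslant2$
\[
\wt_s(\cor_t\la)\leqslant\wt_s\la-\frac{\wt_t\la-\wt_t(\cor_s\la)}{s-1},
\]
and that the constant $1/(s-1)$ is best possible (Theorem~\ref{sharp}). Next we take a set $S=\{s_1,\dots,s_k\}$ with $k\geqslant2$, no element of which divides another. Let $t_i$ be the least common multiple of $S\setminus\{s_i\}$, and put $\la^*=\cor_{t_k}\cdots\cor_{t_1}\la$. When the $s_i$ are pairwise coprime with product $N$, our extension of (\ref{fayers}) reads
\[
|\la|-\sum_i|\cor_{s_i}\la|\ \geqslant\ |\la^*|-\sum_i|\cor_{s_i}\la^*|\ \geqslant\ -\frac1{24}\Big(N^2-1-\sum_i(s_i^2-1)\Big).
\]
Theorem~\ref{main} gives the version for arbitrary $S$, and shows that both inequalities are sharp. For $k=2$ the first is (\ref{fayers}), and the second is the bound of Olsson and Stanton \cite{os} for the size of an $(s,t)$-core. The first inequality comes from iterating (\ref{fayers}). Its cases of equality, which we call \emph{$[S]$-cores}, turn out not to depend on the ordering of $S$, and form one orbit for each $(t_1,\dots,t_k)$-core.

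Now say that $\la$ is \emph{$S$-determined} if no other partition of the same size has the same $s$-core for every $s\in S$. When $S$ consists of primes, this says that the character of the symmetric group labelled by $\la$ is separated from all the others by its blocks, in the sense of \cite{bmo}. Every $S$-determined partition is an $[S]$-core, and we settle the converse for every $S$: it holds if and only if $k=2$ or $S=\{2g,3g,ug\}$ with $u$ prime to $6$ (Theorem~\ref{class}). One might hope to repair the remaining cases with a better inequality. We show that, unless $\mathrm P=\mathrm{NP}$, no efficiently computable inequality will do, even for three coprime moduli (Theorem~\ref{hard}).

Our treatment of determined partitions borrows from discrete tomography. The switches and additive functions used below are periodic versions of the bad configurations and additive sets of Fishburn, Lagarias, Reeds and Shepp \cite{flrs}; see \cite[\S3]{val} for a survey.

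Section~\ref{defsec} fixes notation. We treat two moduli in Section~\ref{twosec}, several moduli in Section~\ref{sevsec}, and determined partitions in Section~\ref{detsec}. In Section~\ref{countsec} we count the orbits for three moduli, and Section~\ref{rmksec} records what remains open.

\section{Basic definitions}\label{defsec}

\subsection{Beta-sets and cores}

A \emph{beta-set} is a set $B\subset\Z$ which is bounded above and whose complement is bounded below. It has the form $\{\la_i-i+r\mid i\geqslant1\}$ for a unique partition $\la$ and integer $r$; we call $B$ a beta-set for $\la$ of \emph{charge} $r$. We use the following standard facts \cite[\S2.7]{jk}.
\begin{itemize}
\item A beta-set for $\cor_s\la$ is obtained from $B$ by replacing elements $b$ with $b-s\notin B$ for as long as possible. So $\la$ is an $s$-core if and only if $B-s\subseteq B$, and $\cor_d\cor_s\la=\cor_d\la$ when $d\mid s$.
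\item We have $|\la|=|\cor_s\la|+s\wt_s\la$, and $\wt_s\la=\sum_{l\geqslant1}|B\setminus(B+ls)|$.
\item Suppose $B'$ is a beta-set for $\mu$, and put $X=B\setminus B'$ and $Y=B'\setminus B$. The charges agree if and only if $|X|=|Y|$. In that case $|\mu|-|\la|=\sum Y-\sum X$, and $\cor_s\la=\cor_s\mu$ if and only if $X$ and $Y$ have equally many elements in each class modulo $s$.
\end{itemize}
A \emph{$(t_1,\dots,t_k)$-core} is a partition which is a $t_i$-core for every $i$.

For $j\in\Z/d\Z$, let $\Gamma_j$ be the least element of $j$ missing from the beta-set of charge $0$ for $\cor_d\la$, and put
\[
y_d^\la(j)=\frac1d\Big(\Gamma_j-\frac{d-1}2\Big).
\]
These are essentially the coordinates of Garvan, Kim and Stanton \cite{gks}.

\begin{lemma}\label{coords}
\begin{enumerate}
\item The map $\la\mapsto y_d^\la-y_d^\varnothing$ is a bijection from the set of $d$-cores to the set of integer vectors with sum $0$, and $y_d^\varnothing$ has sum $0$.
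\item $|\cor_d\la|=\frac d2\sum_jy_d^\la(j)^2-\frac1{24}(d^2-1)$.
\item If $d\mid N$, then $y_d^\la(j)$ is the sum of $y_N^\la(i)$ over the classes $i\in\Z/N\Z$ contained in $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\la=\varnothing$ the $\Gamma_j$ are $0,\dots,d-1$, and the assertions about $y^\varnothing$ are direct calculations. Let $B$ and $B_0$ be the beta-sets of charge $0$ for $\la$ and $\varnothing$. Then
\[
y_d^\la(j)-y_d^\varnothing(j)=|j\cap(B\setminus B_0)|-|j\cap(B_0\setminus B)|,
\]
which gives (1) and (3). Increasing $\Gamma_i$ by $d$ and decreasing another $\Gamma_j$ by $d$ adds $\Gamma_i-\Gamma_j+d$ to both sides of (2), and every $d$-core is reached from $\varnothing$ by such moves.
\end{proof}

\subsection{Switches}

Let $S$ be a non-empty finite set of positive integers. A pair $(X,Y)$ of disjoint finite sets of integers is \emph{balanced} if, for each $s\in S$, the two sets have equally many elements in each class modulo $s$. We use the same word for subsets of $\Z/N\Z$, where $N=\lcm S$.

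An \emph{$S$-switch} for a beta-set $B$ is a balanced pair with
\[
\emptyset\neq X\subseteq B,\qquad Y\cap B=\emptyset,\qquad{\textstyle\sum X=\sum Y}.
\]
Its \emph{order} is $|X|$. Translating $B$ translates its switches, so we may speak of the switches of a partition. By the facts above, \emph{a partition is $S$-determined if and only if it has no $S$-switch}.

\begin{lemma}\label{ncore}
Suppose $N=\lcm S>1$. A partition which is not an $N$-core has an $S$-switch of order $2$.
\end{lemma}

\begin{proof}
Take $d\in B$ with $d-N\notin B$, and let $g$ be the largest element of $B$ in some other class modulo $N$. Then $(\{d,g\},\{d-N,g+N\})$ is a switch.
\end{proof}

\section{Two moduli}\label{twosec}

We start with an exact formula for $\delta_{s,t}$, of the same kind as Fayers's formula for the weight of a bipartition \cite{f1}. It recovers (\ref{fayers}), and the criterion for equality from \cite[\S4]{f2}, with no coprimality assumption.

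\begin{propn}\label{formula}
Let $s,t$ be positive integers, not both $1$, and let $B$ be a beta-set for $\la$. Then
\begin{equation}\label{exact}
\delta_{s,t}(\la)=\sum_{l\geqslant1}\ \sum_{r\in\Z/t\Z}\min\big\{|r\cap(B\setminus(B+ls))|,\ |r\cap((B+ls)\setminus B)|\big\}.
\end{equation}
Hence $\delta_{s,t}(\la)\geqslant0$. Equality holds if and only if $\la$ has no $\{s,t\}$-switch of order $2$.
\end{propn}

\begin{proof}
Fix $l$ and $r$, and call the two cardinalities $p$ and $q$. The difference $p-q$ does not change when an element $b$ of $B$ is replaced with $b-t$. For a $t$-core, one of $r\cap B$ and $r\cap(B+ls)$ contains the other. So the value of $p$ for $\cor_t\la$ is $\max\{p-q,0\}$. Since $p-\max\{p-q,0\}=\min\{p,q\}$, summing gives (\ref{exact}).

Suppose some term is positive. Then there are $d\equiv f\pmod t$ with $d,f-ls\in B$ and $f,d-ls\notin B$. The pair $(\{d,f-ls\},\{f,d-ls\})$ is a switch of order $2$, unless $d-f=\pm ls$. In that case $\lcm(s,t)$ divides $ls$, so $\la$ is not an $\lcm(s,t)$-core, and Lemma~\ref{ncore} applies.

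Conversely, let $(\{d,g\},\{e,f\})$ be a switch. We can choose the labels so that $d-e=f-g=ls$ with $l\geqslant1$. Let $r$ be the class of $d$ modulo $t$. Then $d$ shows that $p>0$. If $d\equiv f\pmod t$, then $f$ shows that $q>0$. Otherwise $d\equiv e\pmod t$, so $t\mid ls$, and $\max(r\cap B)+ls$ shows that $q>0$.
\end{proof}

In particular $\delta_{s,t}$ and $\delta_{t,s}$ vanish together. Our first main result makes this quantitative.

\begin{thm}\label{sharp}
Suppose $s,t\geqslant2$ are coprime. For every partition $\la$,
\[
(s-1)\big(\delta_{s,t}(\la)-t\wt_{st}\la\big)\ \geqslant\ \delta_{t,s}(\la)-s\wt_{st}\la\ \geqslant\ 0.
\]
In particular $\delta_{s,t}(\la)\geqslant\delta_{t,s}(\la)/(s-1)$. There is a partition with $\delta_{s,t}(\la)=1$ and $\delta_{t,s}(\la)=s-1$, so the constant cannot be improved.
\end{thm}

\begin{proof}
We have $\delta_{s,t}(\la)-t\wt_{st}\la=\delta_{s,t}(\cor_{st}\la)$, and similarly with $s$ and $t$ interchanged. So for the displayed inequalities we may assume that $\la$ is an $st$-core. The next assertion then follows because $(s-1)t\geqslant s$.

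Define integers $F(a,b)$ by the condition that $at+bs+mst\in B$ if and only if $m<F(a,b)$. Then $F(a+s,b)=F(a,b+t)=F(a,b)-1$. Write $z_\pm=\max\{\pm z,0\}$, and put
\[
\Phi(b,b')=\min\Big\{\sum_{a=0}^{s-1}\big(F(a,b)-F(a,b')\big)_+,\ \sum_{a=0}^{s-1}\big(F(a,b)-F(a,b')\big)_-\Big\}.
\]
The term of (\ref{exact}) indexed by $l$ and $r=bs+t\Z$ is $\Phi(b,b-l)$. The function $\Phi$ is symmetric, is unchanged when $t$ is added to both arguments, and vanishes when $b\equiv b'\pmod t$. Therefore
\begin{equation}\label{columns}
\delta_{s,t}(\la)=\sum_{0\leqslant b<b'<t}\ \sum_{m\in\Z}\Phi(b,b'+mt).
\end{equation}

Fix $b$ and $b'$, and put $D_a=F(a,b)-F(a,b')$. Given $m$, let $p_a=(D_a+m)_+$ and $q_a=(D_a+m)_-$, so that $\Phi(b,b'+mt)=\min\{\sum p_a,\sum q_a\}$. Then
\[
\Phi(b,b'+mt)\ \leqslant\ \sum_{a\neq a'}\min\{p_a,q_{a'}\}\ \leqslant\ (s-1)\,\Phi(b,b'+mt).
\]
The first inequality holds because $\min$ is subadditive in each non-negative argument and $\min\{p_a,q_a\}=0$. The second holds because each $p_a$ and each $q_{a'}$ occurs in $s-1$ terms.

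When we sum the middle expression over $m$, an unordered pair $\{a,a'\}$ with $|D_a-D_{a'}|=\Delta$ contributes $\sum_{0<j<\Delta}\min\{j,\Delta-j\}=\lfloor\Delta^2/4\rfloor$. So $\delta_{s,t}(\la)\leqslant\Theta\leqslant(s-1)\delta_{s,t}(\la)$, where
\[
\Theta=\sum_{0\leqslant a<a'<s}\ \sum_{0\leqslant b<b'<t}\Big\lfloor\tfrac14\big(F(a,b)-F(a,b')-F(a',b)+F(a',b')\big)^2\Big\rfloor.
\]
This expression is symmetric in $s$ and $t$, so also $\delta_{t,s}(\la)\leqslant\Theta$, and the inequalities follow.

Finally, the integer matrix $(F(a,b))_{0\leqslant a<s,\,0\leqslant b<t}$ can be prescribed arbitrarily, since we allow any charge. Let its first two columns be $(1,0,\dots,0)$ and $(0,1,\dots,1)$, and let all other entries be $0$. Then (\ref{columns}) gives $\delta_{s,t}=1$, and its analogue for rows gives $\delta_{t,s}=s-1$.
\end{proof}

\section{Several moduli}\label{sevsec}

In this section and the next, $S=\{s_1,\dots,s_k\}$ with $k\geqslant2$, and no element of $S$ divides another. The last condition costs nothing, since $\cor_s\la$ determines $\cor_d\la$ for $d\mid s$. We put $N=\lcm S$ and $t_i=\lcm(S\setminus\{s_i\})$.

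\subsection{A group action}

Suppose $s_i\nmid t_i$. For each $j\in\Z/s_i\Z$, let $w_{i,j}$ be the involution of $\Z$ which interchanges $x$ and $x-t_i$ for every $x\in j$, and fixes all other integers. Let $W_i$ be the group generated by these involutions; if $s_i\mid t_i$, let $W_i$ be trivial. Let $W$ be the group generated by $W_1,\dots,W_k$. When $s_i$ and $t_i$ are coprime, $W_i$ is the affine symmetric group in the level $t_i$ action of \cite{f2}.

If $B$ is a beta-set, then $w_{i,j}B$ is obtained from $B$ by moving finitely many elements by $\pm t_i$. So $W$ acts on beta-sets of charge $0$, and hence on partitions, and $W_i$ preserves the $t_i$-core of every partition.

\begin{lemma}\label{group}
\begin{enumerate}
\item If $i\neq j$, then $W_i$ commutes with $W_j$ and preserves the set of $t_j$-cores.
\item Let $U$ be $S$ or one of the sets $\{s_j,t_j\}$. Each $w\in W$ takes $U$-switches for $B$ to $U$-switches for $wB$.
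\item If $\delta_{s_i,t_i}(\la)=0$, then $\cor_{t_i}\la\in W_i\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $w\in W_i$ has the form $w(x)=x+f(x)$, where $f$ is $s_i$-periodic with values in $t_i\Z$. For $j\neq i$ we have $s_i\mid t_j$ and $s_j\mid t_i$. So $w$ commutes with $W_j$ and with translation by $t_j$, which gives (1).

Each $m\in U$ either divides $t_i$ or is a multiple of $s_i$. In both cases $w$ preserves congruence modulo $m$, so $w$ takes balanced pairs to balanced pairs. Moreover $U$ contains a multiple of $s_i$, so $f$ has the same sum over both halves of a balanced pair. This gives (2).

For (3) we follow \cite{f2}, using induction on $|\la|$. Write $s=s_i$ and $t=t_i$, and suppose $d\in B$ and $d-t\notin B$. By Proposition~\ref{formula} and Lemma~\ref{ncore}, $\la$ is an $N$-core, so $t\neq N$ and $s\nmid t$. There is no $e\equiv d\pmod s$ with $e\notin B$ and $e-t\in B$, since this would give a positive term in (\ref{exact}) with $ls=|d-e|$. So $w_{i,d+s\Z}\la$ is smaller than $\la$. It has the same $t$-core, and it satisfies $\delta_{s,t}=0$ by (2) and Proposition~\ref{formula}.
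\end{proof}

\subsection{The inequality}

Define $\la^*=\cor_{t_k}\cdots\cor_{t_1}\la$, and
\[
E(\la)=|\la|+\sum_{\emptyset\neq T\subseteq S}(-1)^{|T|}\,|\cor_{\gcd T}\la|,\qquad
K=\frac1{24}\Big(N^2+\sum_{\emptyset\neq T\subseteq S}(-1)^{|T|}(\gcd T)^2\Big).
\]
For pairwise coprime moduli, these are the quantities displayed in the introduction.

Call a function $\Z\to\R$ \emph{additive} if it is a sum of $s$-periodic functions for $s\in S$. We regard the additive functions as a subspace $V$ of the Euclidean space $\R^{\Z/N\Z}$, and write $Q$ for the orthogonal projection onto $V^\perp$. The integers $N/s$ have no common factor, so we can choose integers $a_s$ with $\sum_{s\in S}a_s/s=1/N$. Let $\alpha(x)$ be the sum of the fractional parts of the numbers $a_sx/s$. Then
\begin{equation}\label{alpha}
\alpha\text{ is additive,}\qquad0\leqslant\alpha<k,\qquad N\alpha(x)\in x+N\Z\quad\text{for all }x.
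\end{equation}

\begin{thm}\label{main}
Every partition $\la$ satisfies
\[
E(\la)\geqslant E(\la^*)\geqslant-K,
\]
and the value $-K$ is attained. The following are equivalent.
\begin{enumerate}
\item $E(\la)=E(\la^*)$.
\item For each $i$, $\la$ has no $\{s_i,t_i\}$-switch of order $2$.
\item The orbit $W\la$ contains a $(t_1,\dots,t_k)$-core.
\end{enumerate}
When these hold, $\la^*$ is the only $(t_1,\dots,t_k)$-core in $W\la$.
\end{thm}

\begin{proof}
Put $\la^0=\la$ and $\la^i=\cor_{t_i}\la^{i-1}$. For every non-empty $T\neq\{s_i\}$ we have $\gcd T\mid t_i$, so the term of $E$ indexed by $T$ is the same for $\la^{i-1}$ and $\la^i$. Hence
\begin{equation}\label{steps}
E(\la)-E(\la^*)=\sum_{i=1}^ks_i\,\delta_{s_i,t_i}(\la^{i-1})\geqslant0.
\end{equation}
Since $\delta_{t_j,t_i}\geqslant0$, the $t_i$-core of a $t_j$-core is a $t_j$-core. So $\la^*$ is a $(t_1,\dots,t_k)$-core.

If (1) holds, each term in (\ref{steps}) vanishes, so $\la^*\in W\la$ by Lemma~\ref{group}(3). This gives (3). Condition (2) holds for a $(t_1,\dots,t_k)$-core by Proposition~\ref{formula}, and is $W$-invariant by Lemma~\ref{group}(2), so (3) implies (2). Now assume (2). If $\la^{i-1}\in W\la$, then $\la^{i-1}$ satisfies (2), so $\delta_{s_i,t_i}(\la^{i-1})=0$ and $\la^i\in W\la$. By induction every term in (\ref{steps}) vanishes, which is (1).

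For uniqueness, suppose $\nu$ and $\mu=w_1\cdots w_k\nu$ are both $(t_1,\dots,t_k)$-cores, with $w_i\in W_i$. By Lemma~\ref{group}(1), $w_2\cdots w_k\nu$ is a $t_1$-core. It has the same $t_1$-core as $\mu$, so it equals $\mu$. Discarding $w_2,\dots,w_k$ in the same way gives $\mu=\nu$.

It remains to prove the second inequality. For $d\mid N$, let $P_d$ be the operator on $\R^{\Z/N\Z}$ which averages over classes modulo $d$. This is the orthogonal projection onto the $d$-periodic functions, and $P_dP_e=P_{\gcd(d,e)}$. So $Q=\prod_{s\in S}(1-P_s)$. Put $y=y_N^\la$. Lemma~\ref{coords} gives
\[
|\cor_d\la|=\frac N2\langle y,P_dy\rangle-\frac{d^2-1}{24},
\]
and expanding the product for $Q$ we obtain
\[
E(\la)=N\wt_N\la+\frac N2\|Qy\|^2-K.
\]
Thus $E\geqslant-K$ on all partitions, with equality exactly for the $N$-cores with $y$ additive. By (\ref{alpha}), the set $\{x\mid x<N\alpha(x)\}$ is a beta-set for an $N$-core, and the least integer congruent to $x$ modulo $N$ which it omits is $N\alpha(x)$. The vector $y$ for this partition is obtained from $\alpha$ by translating the argument and adding a constant, so it is additive.
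\end{proof}

\begin{defn}
A partition is an \emph{$[S]$-core} if it satisfies the equivalent conditions in Theorem~\ref{main}.
\end{defn}

By condition (2), this does not depend on the ordering of $S$. For $S=\{s,t\}$ we have $E(\la)-E(\la^*)=s\delta_{s,t}(\la)$, so we recover the $[s{:}t]$-cores.

\begin{cory}\label{finite}
If the elements of $S$ are pairwise coprime, the $[S]$-cores form finitely many $W$-orbits.
\end{cory}

\begin{proof}
In this case $\gcd(t_1,\dots,t_k)=1$. The hook lengths of a $(t_1,\dots,t_k)$-core lie outside the semigroup generated by the $t_i$, so they are bounded.
\end{proof}

\section{Partitions determined by their size and cores}\label{detsec}

\subsection{Finiteness}

The $S$-determined partitions satisfy a finiteness theorem for every $S$, coprime or not. Let $M$ be the lattice of integer vectors in $V$ with sum $0$.

\begin{propn}\label{detfinite}
The $S$-determined partitions are $[S]$-cores and $N$-cores, and form a union of $W$-orbits. Their vectors $y_N^\la$ form a union of finitely many cosets of $M$.
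\end{propn}

\begin{proof}
Every $\{s_i,t_i\}$-switch is an $S$-switch. So the first sentence follows from Theorem~\ref{main} and Lemmas~\ref{ncore} and~\ref{group}(2).

Let $L$ be the lattice of integer vectors in $V^\perp$. Let $\la$ be an $N$-core, and put $y=y_N^\la$. By Lemma~\ref{coords}, the $N$-cores with the same $s$-cores as $\la$ for all $s\in S$ correspond to the vectors in $y+L$. We claim that $\la$ is $S$-determined if and only if
\begin{equation}\label{voronoi}
\|y+v\|>\|y\|\quad\text{for all non-zero }v\in L.
\end{equation}
If (\ref{voronoi}) holds and $\mu$ has the same size and cores as $\la$, then $\cor_N\mu=\la$, so $\mu=\la$. If it fails, there is an $N$-core $\mu\neq\la$ with the same cores and with $|\mu|\leqslant|\la|$. The difference $|\la|-|\mu|$ is divisible by $N$. Adding it to the first part of $\mu$ gives a partition with the same size and cores as $\la$. This partition is either $\mu$ or not an $N$-core, so it is not $\la$.

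Now (\ref{voronoi}) says that $2|\langle Qy,v\rangle|<\|v\|^2$ for all non-zero $v\in L$. This depends only on $Qy$, and it bounds $Qy$ because $L$ spans $V^\perp$. As $Q$ has rational entries, $Qy$ lies in a fixed discrete set, so only finitely many values occur. Two $N$-cores give the same value exactly when their vectors differ by an element of $M$.
\end{proof}

\subsection{Flats}

Next we give a way of constructing partitions with prescribed switches. It generalises the pinch-point argument of \cite[\S3]{f3}. Suppose $\phi:\Z\to\R$ is such that $\phi(x)-x$ is additive. Then every balanced pair satisfies
\begin{equation}\label{potential}
{\textstyle\sum X-\sum Y}=\sum_{x\in X}\phi(x)-\sum_{x\in Y}\phi(x).
\end{equation}

A \emph{flat} is a subset of $\Z/N\Z$ of the form $\{x\mid\psi(x)\in\Z\}$ with $\psi$ additive. If $\cZ$ is a flat and $\chi$ is additive, then $\{x\in\cZ\mid\chi(x)=0\}$ is also a flat: replace $\psi$ with $\psi+\epsilon\chi$ for small $\epsilon>0$.

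\begin{lemma}\label{flat}
Suppose $\cZ$ is a flat and $F\subseteq\cZ$. There is a beta-set whose $S$-switches correspond bijectively, by reduction modulo $N$, to the balanced pairs $(X,Y)$ with $\emptyset\neq X\subseteq F$ and $Y\subseteq\cZ\setminus F$.
\end{lemma}

\begin{proof}
Let $\psi$ define $\cZ$, and put $\phi(x)=x-N\alpha(x)+N\psi(x)$. Then $\phi(x+N)=\phi(x)+N$, and by (\ref{alpha}) we have $\phi(x)\in N\Z$ exactly when $\psi(x)\in\Z$. So reduction modulo $N$ is a bijection from the zeros of $\phi$ to $\cZ$. Let $B$ consist of the $x$ with $\phi(x)<0$, together with the zeros of $\phi$ which reduce into $F$. For a balanced pair with $X\subseteq B$ and $Y\cap B=\emptyset$, (\ref{potential}) shows that $\sum X=\sum Y$ if and only if $\phi$ vanishes on $X\cup Y$.
\end{proof}

\subsection{When are all $[S]$-cores determined?}

The following lemma accounts for the one exceptional family.

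\begin{lemma}\label{23u}
Suppose $u$ is prime to $6$, and $B$ is a beta-set for a $(6,2u,3u)$-core. Then $B=\{n\mid\phi(n)\leqslant0\}$, for some $\phi$ such that $\phi(n)-n$ is a sum of functions with periods $2$, $3$ and $u$.
\end{lemma}

\begin{proof}
Define integers $h(x)$ by the condition that $ux+6c\in B$ if and only if $c<h(x)$. Then $h(x+6)=h(x)-u$, and $h(x+2),h(x+3)\leqslant h(x)$. Hence $h(x')\leqslant h(x)$ whenever $x'\geqslant x+2$. The set $D=\{x\mid h(x+1)>h(x)\}$ is therefore $6$-periodic, and contains no two consecutive integers.

We seek a function $\rho:\Z\to\R$ with
\[
\rho(x+1)-\rho(x)=1+(-1)^xa+b_x,
\]
where $b_x$ is $3$-periodic and $b_0+b_1+b_2=0$. We want this difference to be negative for $x\in D$ and positive for $x\notin D$, and we want $|a|<3$ and $b_x<2$. Up to translation there are five possibilities for $D$, and the following table gives a solution for each.
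\[
\begin{array}{c|ccccc}
D\bmod6&\emptyset&\{0\}&\{0,2\}&\{0,3\}&\{0,2,4\}\\\hline
a&0&-1&-1&0&-2\\
(b_0,b_1,b_2)&(0,0,0)&(-1,\frac12,\frac12)&(-\frac12,1,-\frac12)&(-2,1,1)&(0,0,0)
\end{array}
\]
Then $\rho(x)-x$ is a sum of functions with periods $2$ and $3$. Also $\rho(x+2)-\rho(x)=2-b_{x+2}$ and $\rho(x+3)-\rho(x)=3+(-1)^xa$ are positive, so $\rho(x')>\rho(x)$ whenever $x'\geqslant x+2$. Considering the cases $|x-x'|=1$ and $|x-x'|\geqslant2$ separately, we see that
\[
h(x)>h(x')\quad\Longrightarrow\quad\rho(x)<\rho(x').
\]

Put $\theta(c)=\max\{\rho(x)\mid h(x)>c\}$. By the last implication, $ux+6c\in B$ if and only if $\rho(x)\leqslant\theta(c)$. Since $\rho(x+6)=\rho(x)+6$ and $\theta(c+u)=\theta(c)-6$, we can define $\phi$ on $\Z$ by $\phi(ux+6c)=u(\rho(x)-\theta(c))$. For $n=ux+6c$ we have
\[
\phi(n)-n=u(\rho(x)-x)-(u\theta(c)+6c).
\]
The last bracket is $u$-periodic in $c$. The residues of $n$ modulo $2$, $3$ and $u$ determine $x\bmod2$, $x\bmod3$ and $c\bmod u$ respectively, so $\phi$ has the required form.
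\end{proof}

\begin{thm}\label{class}
Every $[S]$-core is $S$-determined if and only if $k=2$, or $S=\{2g,3g,ug\}$ for some positive integers $g,u$ with $u$ prime to $6$. For every other $S$, there is a partition which has exactly one $S$-switch, and this switch has order at least $4$.
\end{thm}

\begin{proof}
For the `if' part, it is enough by Theorem~\ref{main} and Proposition~\ref{detfinite} to show that a $(t_1,\dots,t_k)$-core is $S$-determined. When $k=2$ such a partition is an $s_1$-core, and so is determined by its size and $s_1$-core.

Suppose $S=\{2g,3g,ug\}$, and let $B$ be a beta-set for a $(6g,2ug,3ug)$-core. For $0\leqslant r<g$, apply Lemma~\ref{23u} to $\{n\mid r+gn\in B\}$ to obtain a function $\phi_r$, and put $\phi(r+gn)=g\phi_r(n)$. Then $\phi(x)-x$ is additive and $B=\{x\mid\phi(x)\leqslant0\}$. By (\ref{potential}), $B$ has no switch.

Now suppose $S$ is of neither type. It suffices to prove the last sentence of the theorem, since the partition described there is an $[S]$-core by Theorem~\ref{main}(2). We shall construct a flat $\cZ$ with at least $8$ points, and give each point a sign. The positive and negative points will form a balanced pair $(X,Y)$, and no other non-empty pair $(X',Y')$ with $X'\subseteq X$ and $Y'\subseteq Y$ will be balanced. Lemma~\ref{flat} with $F=X$ then completes the proof.

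Call two points \emph{linked} if they are the only points of $\cZ$ in some class modulo some $s\in S$. If $(X',Y')$ is balanced and involves a point, then it involves every point linked to it. So we need only examine unions of connected components of the graph of links.

For each prime power $q=p^e>1$ dividing $N$, define the digit $x_q\in\{0,\dots,p-1\}$ to be the residue of $\lfloor x/p^{e-1}\rfloor$ modulo $p$. The digits are independent coordinates on $\Z/N\Z$. Two integers are congruent modulo $s$ exactly when their digits $x_q$ agree for all $q\mid s$. Any function of one digit is additive. So we may restrict the values of digits, or equate two digits, and still have a flat. Call a set of these prime powers a \emph{face} if they all divide the same element of $S$. In the first three cases below, the digits we mention lie in $\{0,1\}$ and all others are $0$.

\smallskip\noindent\textbf{Case 1: there is a minimal non-face $A$ with $|A|\geqslant3$.}
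Let $\cZ$ be the cube with coordinates $x_q$ for $q\in A$, and let the sign be $(-1)^{\sum x_q}$. Each $s\in S$ fails to be divisible by some $q\in A$. Changing this digit reverses the sign and preserves the class modulo $s$, so $(X,Y)$ is balanced. Each $A\setminus\{q\}$ is a face, so every edge of the cube is a link, and the graph of links is connected.

\smallskip
From now on assume that Case 1 does not apply. The faces are then the cliques of a graph $G$ on the prime powers, and the elements of $S$ correspond to the maximal cliques.

\smallskip\noindent\textbf{Case 2: $G$ has distinct vertices $a,b,c,d$ such that $ab,bc,cd$ are edges and $ac,bd$ are not.}
Let $\cZ$ be the cube with coordinates $x_a=x_d$, $x_b$ and $x_c$, and let the sign be $(-1)^{x_a+x_b+x_c}$. Given $s\in S$, change $x_b$ if $b\nmid s$, and otherwise change $x_c$ if $c\nmid s$. If $b$ and $c$ both divide $s$, then $a$ and $d$ do not, and we change $x_a$ and $x_d$ together. This shows that $(X,Y)$ is balanced. The faces $\{a,b\}$, $\{b,c\}$ and $\{c,d\}$ show that the edges of the cube in all three directions are links.

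\smallskip
Assume that Case 2 does not apply either, and let $g=\gcd S$. The vertices dividing $g$ are those adjacent to all other vertices. Deleting them leaves a non-empty graph $G'$ in which no vertex is adjacent to all the others.

We show that $G'$ is disconnected, by an argument going back to Wolk \cite{wolk}. Suppose it is connected, and let $b$ have maximal degree in $G'$. There is a path $b,c,d$ in $G'$ with $d$ neither equal nor adjacent to $b$. Since $\deg b\geqslant\deg c$, some neighbour $a$ of $b$ is neither equal nor adjacent to $c$. This puts us in Case 2, a contradiction.

\smallskip\noindent\textbf{Case 3: some component of $G'$ is not complete.}
Take an induced path $a,b,c$ in this component, and a vertex $d$ in another. Let $\cZ$ consist of the eight points $(x_a,x_b,x_c,x_d)$ with $\frac12(x_a+x_c+x_d)\in\Z$, and let the sign be $(-1)^{x_b+x_d}$. If $d\mid s$, then $b\nmid s$, and we change $x_b$. Otherwise we change $x_d$ together with one of $x_a,x_c$ whose index does not divide $s$. So $(X,Y)$ is balanced.

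The faces $\{a,b\}$ and $\{b,c\}$ give links connecting the four points with $x_b=0$, and likewise those with $x_b=1$. On each of these two sets the sign is determined by $x_d$. So neither set alone is balanced modulo an $s$ divisible by $d$.

\smallskip\noindent\textbf{Case 4: every component of $G'$ is complete.}
Now the integers $s_i/g$ are pairwise coprime and greater than $1$. There are at least three of them, and they are not of the form $2,3,u$. So after renumbering there is an $n\geqslant2$ with $s_2/g,\,s_3/g\geqslant2n$.

Let $z_i$ be the least non-negative residue of $\lfloor x/g\rfloor$ modulo $s_i/g$. This is an $s_i$-periodic function of $x$, and the $z_i$ are independent coordinates on the multiples of $g$ in $\Z/N\Z$. Let $\cZ$ be the flat consisting of the multiples of $g$ for which $z_i=0$ for all $i>3$ and
\[
z_1\in\{0,1\},\qquad\lfloor z_2/n\rfloor=\lfloor z_3/n\rfloor\in\{0,1\},\qquad\tfrac1n(z_1+z_2-z_3)\in\Z.
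\]
It has $4n$ points. Let the sign be $(-1)^{z_1+\lfloor z_2/n\rfloor}$.

Each value of $z_2$ or $z_3$ which occurs is taken by exactly two points, and these have opposite signs. Each value of $z_1$ is taken by $n$ points of each sign. So $(X,Y)$ is balanced. The links modulo $s_2$ and $s_3$ form two cycles of length $2n$, one for each value of $\lfloor z_2/n\rfloor$. On each cycle the sign is determined by $z_1$, so neither cycle alone is balanced modulo $s_1$.
\end{proof}

\begin{eg}
Take $S=\{3,4,5\}$. The hook lengths of $(9,8)$ are at most $10$, so it is a $(12,15,20)$-core, and hence an $[S]$-core. It is not $S$-determined: the partitions $(9,8)$ and $(12,2,1^3)$ both have size $17$, $3$-core $(1^2)$, $4$-core $(1)$ and $5$-core $(2)$.
\end{eg}

\begin{rmk}
In a finite box of height $2$, every plane partition is determined by its plane sums, by a theorem of Vallejo (see \cite[\S3]{val}). Case 4 shows that the periodic analogue fails for $\{2,t,u\}$ once $t,u\geqslant5$. The two cycles used there were suggested by Tucker's proper circular-arc graphs with no representation by arcs of equal length \cite{tucker}.
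\end{rmk}

\subsection{Three moduli in general}

For two moduli, determined partitions are recognised by switches of order $2$. Case 4 above shows that no bound on the order suffices for three moduli. The corresponding fact for finite three-dimensional arrays is due to Santoyo and Vallejo \cite{sv}.

\begin{cory}\label{unbounded}
Suppose $n\geqslant2$, and $s,t,u\geqslant2$ are pairwise coprime with $t,u\geqslant2n$. Then there is a partition which has exactly one $\{s,t,u\}$-switch, and this switch has order $2n$.\qed
\end{cory}

For a stronger obstruction we use the following theorem of Gardner, Gritzmann and Prangenberg \cite{ggp}. Given a finite set $F\subset\Z^2$, it is NP-complete to decide whether there is a different finite set $F'\subset\Z^2$ having the same number of points as $F$ on every line in each of the directions $(1,0)$, $(0,1)$ and $(1,-1)$.

\begin{thm}\label{hard}
Given pairwise coprime $s,t,u\geqslant2$ and a partition $\la$, all written in unary, it is coNP-complete to decide whether $\la$ is $\{s,t,u\}$-determined.
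\end{thm}

\begin{proof}
A second partition with the same size and cores certifies that $\la$ is not determined, so the problem lies in coNP.

Take $F\subset\Z^2$ with $n\geqslant1$ points. Let $A_1,A_2,A_3$ be the sets of values taken by $a$, $b$ and $-a-b$ for $(a,b)\in F$. Any set $F'$ as above lies in
\[
H=\{(a,b)\in A_1\times A_2\mid-a-b\in A_3\}.
\]
Let $s_i=2n+i$ for $i=1,2,3$; these are pairwise coprime. Label the elements of $A_i$ with distinct residues modulo $s_i$, and let $R$ exceed the absolute value of every element of every $A_i$. Put $\psi_i(x)=v/(16R)$ if $x\bmod s_i$ labels $v\in A_i$, and $\psi_i(x)=\frac14$ if it is not a label.

The sum $\psi=\psi_1+\psi_2+\psi_3$ is an integer exactly when all three residues are labels and the three labelled values add up to $0$. So the flat defined by $\psi$ is identified with $H$, with classes modulo $s_1,s_2,s_3$ corresponding to lines in the three directions. The partition $\la$ given by Lemma~\ref{flat} therefore has a switch if and only if $F'$ exists.

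The function $\phi$ in the proof of that lemma satisfies $|\phi(x)-x|\leqslant4N$, where $N=s_1s_2s_3$. So $|\la|=O(N^2)$, and $\la$ can be computed in polynomial time.
\end{proof}

Both sides of the inequality $E(\la)\geqslant E(\la^*)$ can be computed in polynomial time for three moduli. By Theorem~\ref{hard}, unless $\mathrm P=\mathrm{NP}$, no inequality with this property has exactly the $\{s,t,u\}$-determined partitions as its cases of equality.

\section{Counting orbits for three moduli}\label{countsec}

For two coprime moduli, the orbits in Corollary~\ref{finite} are counted by Anderson's formula for the number of $(s,t)$-cores \cite{and}. For pairwise coprime $s,t,u$, Theorem~\ref{main} shows that we need the number of $(tu,su,st)$-cores. We give a formula for any triple with no common factor.

Baek, Nam and Yu \cite{bny} express such numbers as counts of lattice points when two of the moduli are coprime, which is not the case here. Our proof is an instance of Kasteleyn's method \cite{kas} for dimers on a torus. Determinants of the kind which appears are studied in \cite{lww}.

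\begin{thm}\label{count}
Suppose $a,b,c$ are positive integers with $\gcd(a,b,c)=1$, and let $n=a+b+c$. The number of $(a,b,c)$-cores is $\frac1n$ times the absolute value of the coefficient of $x^ay^bz^c$ in
\[
\prod_{\omega^n=1}\big(x\omega^{-b}+y\omega^a+z\big).
\]
\end{thm}

\begin{proof}
Let $\mathcal A$ be the set of beta-sets, of any charge, for $(a,b,c)$-cores. Up to translation by multiples of $n$, each core has $n$ beta-sets.

Each $B\in\mathcal A$ satisfies $B-n\subseteq B$. So it is determined by the function $\gamma$ sending $i\in\Z/n\Z$ to the least element of $i$ outside $B$. For each of the three steps $m=a,b,c$, define the integer
\[
e_m(i)=\tfrac1n\big(\gamma(i)+m-\gamma(i+m)\big).
\]
The condition $B-m\subseteq B$ says that $e_m\geqslant0$. We also have
\begin{gather}
e_a(i)+e_b(i+a)+e_c(i+a+b)=1,\label{black}\\
e_b(i)+e_a(i+b)+e_c(i+a+b)=1,\label{white}\\
\textstyle\sum_ie_m(i)=m.\label{total}
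\end{gather}

We claim that every solution of these equations in non-negative integers comes from some $B\in\mathcal A$, unique up to translation by multiples of $n$. Put $d_m=m-ne_m$. Comparing (\ref{black}) with (\ref{white}), we find a function $\tilde\gamma$ on $\Z^2$ with $\tilde\gamma(0,0)=0$ and
\[
\tilde\gamma(p+1,q)-\tilde\gamma(p,q)=d_a(pa+qb),\qquad\tilde\gamma(p,q+1)-\tilde\gamma(p,q)=d_b(pa+qb).
\]
Let $\Lambda$ be the kernel of the surjection $\Z^2\to\Z/n\Z$ given by $(p,q)\mapsto pa+qb$. Translating the argument by $v\in\Lambda$ changes $\tilde\gamma$ by a constant $\ell(v)$, and $\ell$ is a homomorphism. For every $i$ we have $\ell(n,0)=\sum_{j=0}^{n-1}d_a(i+ja)$. Averaging over $i$ and using (\ref{total}) gives $\ell(n,0)=0$. Similarly $\ell(0,n)=0$, so $\ell=0$.

Hence $\tilde\gamma$ descends to a function $\gamma$ on $\Z/n\Z$ with $\gamma(i)\in i$. This gives the required $e_a$ and $e_b$, and also $e_c$ by (\ref{black}). The differences of $\gamma$ determine it up to adding a multiple of $n$, and the claim follows.

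Given a solution, put $\pi(i)=i-b$, $i+a$ or $i$, according as the first, second or third term in (\ref{black}) is $1$. Equation (\ref{white}) says that $\pi$ is a permutation of $\Z/n\Z$. Equation (\ref{total}) says that the three alternatives occur $a$, $b$ and $c$ times respectively. Now consider the circulant matrix with entries $x$, $y$, $z$ in positions $(i,i-b)$, $(i,i+a)$, $(i,i)$. Its determinant is the product in the theorem, and the permutations $\pi$ are exactly those which contribute to the coefficient of $x^ay^bz^c$.

It remains to show that they all have the same sign. Deleting the largest element of $B\in\mathcal A$ gives another member of $\mathcal A$, and lowers a single value $\gamma(j)$ by $n$. This changes $\pi$ at exactly the three points $j$, $j-a$ and $j-a-b$, and so multiplies $\pi$ by a $3$-cycle. Any two members of $\mathcal A$ can be reduced to the same set by such deletions.
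\end{proof}

\begin{cory}
If $s,t,u\geqslant2$ are pairwise coprime, the number of $W$-orbits of $[\{s,t,u\}]$-cores is given by Theorem~\ref{count} with $(a,b,c)=(tu,su,st)$. When $(s,t)=(2,3)$, this is also the number of orbits of $\{s,t,u\}$-determined partitions.\qed
\end{cory}

\section{Final remarks}\label{rmksec}

We have no formula for the number of orbits of $[S]$-cores for four or more coprime moduli. Nor can we count the cosets in Proposition~\ref{detfinite} when $S$ lies outside the two families in Theorem~\ref{class}.

In Theorem~\ref{hard} all three moduli are allowed to grow. We have not determined the complexity of the problem when one of them is fixed. Corollary~\ref{unbounded} shows that switches of unbounded order are needed even when that modulus is $2$.

\end{document}
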